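\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Dd}{\mathcal D}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\rS}{\mathrm{r}\Sigma}
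\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\upharpoonright}

\begin{document}
\title{Mouse sets just past an admissible gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Work in ZF + AD + $V=L(\RR)$. Let $\beta$ be the end of a weak gap, or the level following a strong gap, and let $n$ be least such that $\Ss_\beta(\RR)$ is $\Sigma_n$-projectible to $\RR$. Suppose that some set of integers is $\Sigma_n$ over $\Ss_\beta(\RR)$ in ordinal parameters, but is not ordinal definable over any earlier level. We show that for every $k\geq1$, the set $\OD_{\beta k}$ is the set of reals of a mouse. This applies, for example, to the first level past the inductive sets.

The main case is $k=n+1$, and only this case uses the hypothesis. The proof rests on a form of ladder mouse whose correctness follows from the axiom of replacement, and on translations, without real parameters, between $\Ss_\beta(\RR)$ and the first mice which are not iterable within the gap.
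\end{abstract}

\tableofcontents

\section{Introduction}

We work in ZF + AD + $V=L(\RR)$, where DC holds \cite{Kechris}. As in \cite{Ladder}, levels and gaps of $L(\RR)$ are indexed by Jensen's $\Ss$-hierarchy. We write $\Ss_\beta$ for $\Ss_\beta(\RR)$. Let $\beta$ be a limit ordinal or $0$, let $k\geq 1$, and let $x$ be a real. A real $y$ belongs to $\OD_{\beta k}(x)$ if there are $\xi<\om_1$ and a $\Sigma_k$ formula $\varphi$ such that, for every code $w\in\WO_\xi$ of $\xi$, $y$ is the only real with $\Ss_\beta\models\varphi(x,y,w)$. Let $\OD^{<\beta}(x)$ be the union of the $\OD_{\gamma k}(x)$ for $\gamma<\beta$. We omit $x$ when $x=0$. An \emph{$x$-mouse set} is a set $\RR\cap M$, where $M$ is an $\om$-small, $(0,\om_1+1)$-iterable $x$-premouse.

It is conjectured that every $\OD_{\beta k}$ is a mouse set; see \cite{twms} and, for projective-like gaps, \cite[Conjecture 2.24]{Rud}. For the projective hierarchy this is a theorem of Martin, Steel and Woodin. Woodin proved it for the sets $\OD^{<\beta}$ \cite{twms}, and Rudominer and Woodin proved it for $\OD_{\om2}$, using ladder mice \cite{RudLadder}. The closest earlier result is the following.

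\begin{fact}[Schlutzenberg \cite{Ladder}]
Let $[\beta,\beta]$ be a projective-like gap with $\mathrm{cof}(\beta)=\om$ which does not immediately follow a strong gap. Then $\OD_{\beta k}$ is a mouse set for each $k\geq1$.
\end{fact}

We treat the other levels of countable cofinality at which a scaled hierarchy begins, namely those coming after an admissible gap. (Here cofinality refers to the Wadge degrees in $\Ss_\beta$.)

\begin{dfn}
An ordinal $\beta$ is \emph{critical} if it ends a weak gap, or if $\beta=\gamma+\om$ where $\gamma$ ends a strong gap. Let $n_\beta$ be the least $n$ such that $\Ss_\beta$ is \emph{$\Sigma_n$-projectible}, that is, there is a $\bS_n^{\Ss_\beta}$ partial map from $\RR$ onto $\Ss_\beta$.

A real $x$ is \emph{$\beta$-projecting} if some $t\sub\om$ is $\Sigma_{n_\beta}$ over $\Ss_\beta$, as a set of integers, in $x$ and ordinals, and $t\notin\OD^{<\beta}(x)$.
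\end{dfn}

Ladder mice at critical levels are introduced in \cite[\S3]{Ladder}. They are studied there over the reals of some cone, and under simplifying fine structural assumptions. We remove those assumptions, and we obtain a lightface theorem.

\begin{tm}\label{tm:main}
Let $\beta$ be critical, let $x$ be a real and let $k\geq1$. If $k=n_\beta+1$, assume that $x$ is $\beta$-projecting. Then $\OD_{\beta k}(x)$ is an $x$-mouse set.
\end{tm}

\begin{cor}
Suppose that $\gamma$ ends a strong gap, and that $\Ss_\gamma$ is the least level satisfying some sentence. Then $\OD_{\gamma+\om,k}$ is a mouse set for every $k\geq1$. In particular this holds when $\Ss_\gamma$ is the least admissible level.
\end{cor}
\begin{proof}
The set $\RR\setminus\OD^{<\gamma}$ is nonempty and is $\Sigma_1$ over $\Ss_{\gamma+\om}$ without parameters. The norms of the scale put on it in \cite[\S2]{Scales} are uniformly definable over $\Ss_\gamma$. So its leftmost element is recursive in the theory of $\Ss_\gamma$. That theory is $\Sigma_1$ over $\Ss_{\gamma+\om}$ in $\gamma$, and by Fact \ref{fact:Martin} it is not in $\OD^{<\gamma+\om}$. So $0$ is $(\gamma+\om)$-projecting.
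\end{proof}

The reals of a cone are always $\beta$-projecting (Lemma \ref{lem:trace}). We have not been able to remove the hypothesis, so the conjecture remains open for $k=n_\beta+1$ and non-projecting $x$.

The case $k=n_\beta+1$ takes up most of the paper. A cone argument cannot give it, because the real parameter needed to compare $\Ss_\beta$ with a mouse might be as complicated as the reals we want to capture. In \S\ref{sec:generic} we eliminate that parameter. We use the Prikry generic mouse of Woodin \cite{HOD}, in the local form developed by Schlutzenberg and Steel \cite{Gaps}. The mutual definability of this mouse and its derived model is their idea; we prove the statements we need. In \S\ref{sec:ladder} we analyse ladders. The notion of rung, the approximate branches in $\Pi_n$-iterability, and the use of genericity iterations that drop to rungs all come from \cite[\S3]{Ladder}. We replace the trees of prewitnesses used there with a single consistency argument. In \S\ref{sec:main} we make the remaining parameters lightface, and \S\ref{sec:other} deals with the other values of $k$.

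\section{Background}\label{sec:back}

\subsection{The gap}

Fix a critical $\beta$ and let $n=n_\beta$. Let $\alpha$ begin the weak or strong gap in question, so $\Ss_\alpha$ is admissible. Let $U$ be the universal $\Sigma_1^{\Ss_\alpha}$ set of reals, and let $\bD$ be the class of sets of reals in $\Ss_\beta$. Unless another structure is named, $\Sigma_k$ refers to $\Ss_\beta$. ``OD in $\Ss_\gamma$'' means definable from ordinals over a level below $\gamma$. Since $\beta>\om_1$, we may use countable ordinals in place of their codes.

\begin{fact}[Steel \cite{Scales}]\label{fact:Steel}\leavevmode
\begin{enumerate}
\item There is a partial map $h$ from $\RR$ onto $\Ss_\beta$ which is $\Sigma_n$ in ordinals.
\item For sets of reals, $\bS_{k+1}=\exists^\RR\bP_k$ for $k\geq n$, and $\bS_{n+2j}$ and $\bP_{n+2j+1}$ have the scale property.
\item The $\bS_n$ sets of reals are the countable unions of sets in $\bD$. Each set in $\bD$ has a scale whose norms are all in $\bD$.
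\end{enumerate}
\end{fact}

\begin{fact}[Martin \cite{Martin}; see also \cite{Scales,Wilson}]\label{fact:Martin}
If $A\sub\RR$ is OD from $x$ in $\Ss_\beta$ and $\sigma\sub\RR$ is countable, then $A\cap\sigma=A'\cap\sigma$ for some $A'$ which is OD from $x$ in $\Ss_\alpha$. In particular $\OD^{<\beta}(x)=\OD^{<\alpha}(x)$.
\end{fact}

Over a $j$-sound premouse or a level of $L(\RR)$, each true $\rS_{j+1}$ statement is verified at some \emph{stage}. For $j=0$ this is the first $\Ss$-level containing a witness. For $j>0$ it is the first $\zeta<\rho_j$ such that the $\rS_j$ theory of the level $\zeta$ and the relevant parameters gives a witness. Comparison of stages is $\rS_{j+1}$, and the statements verified by a given stage form an element of the structure.

If $n>1$, the translations between $\Sigma_n$ and $\rS_n$ over $\Ss_\beta$ use an auxiliary parameter. It lists the standard parameters $p_1,\ldots,p_{n-1}$, the projecta $\rho_1,\ldots,\rho_{n-2}$ and, for those $j<n$ where one exists, a bounded $\Sigma_j$ theory that is verified cofinally. We can take it to be definable from ordinals. Moreover, \emph{the suitable parameters include a nonempty $\Sigma_{n+1}$ class}. Only $p_{n-1}$ needs comment. It is the unique $q$ of the right length such that, for some $\rho\leq\min(q)$, the $(n-2)$th reduct is the $\Sigma_1$ hull of $\Ss_\rho\cup q$, and $q$ is not in the hull of $\Ss_\rho\cup q'$ for any $q'<q$.

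\subsection{Mice}

We follow \cite{Outline}. All premice are $\om$-small, and so tame. A \emph{base} is a real or a countable self-wellordered transitive set. An \emph{$\om$-mouse} over a base $Y$ is a sound, $(\om_1+1)$-iterable $Y$-premouse projecting to $Y$. Over a real, we identify it with its theory. Its unique strategy extends to stacks \cite{Stacks}. A \emph{descendant} of a mouse $N$ is an initial segment of a countable iterate of $N$. It is \emph{proper} unless it is the whole of an iterate reached with no drop in model. The reals of a descendant belong to $N$.

A $Y$-premouse is \emph{weak} if it has a normal strategy in $\Ss_\alpha$. We define \emph{weak above $\delta$} likewise. Let $\Lp(Y)$ be the stack of the weak $\om$-mice over $Y$, and let $P(Y)$ be the least $\om$-mouse over $Y$ that is not weak.

\begin{fact}[Woodin; see \cite{twms,Gaps}]\label{fact:Woodin}
A subset of $Y$ is OD from $Y$ iff it belongs to an $\om$-mouse over $Y$. It is OD from $Y$ in $\Ss_\alpha$ iff it belongs to $\Lp(Y)$. The statement ``$x\in U$'' is uniformly expressible over $\Lp(x)$.
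\end{fact}

An iterable $Y$-premouse that is the $\rS_{j+1}$ hull of $Y$ and a finite set is a finite iterate of its core, and its theory is definable over that core \cite{FS}. So
\begin{equation}\label{eq:weak}
\text{such a premouse is weak iff its theory belongs to }\Lp(Y).
\end{equation}

The \emph{trace} of $A\sub\RR$ at $x$ is $\{e\mid\{e\}^x\in A\}$.

\begin{lem}\label{lem:trace}
A set of reals is in $\bD$ iff its trace at $x$ is in $\Lp(x)$ for a cone of $x$.
\end{lem}
\begin{proof}
The forward direction follows from Facts \ref{fact:Martin} and \ref{fact:Woodin}. Conversely, put a scale with norms in $\bD$ on $\{(x,y)\mid y\notin\Lp(x)\}$, and let $f(x)$ be the leftmost $y$. Each bit of $f$ is decided by a set in $\bD$. If $A\notin\bD$ then all these sets are Wadge reducible to $A$. So on a cone, $f(x)$ is recursive in the trace of $A$.
\end{proof}

Applying this to a universal $\bS_n$ set, we see that the reals of a cone are $\beta$-projecting. It follows that the stages of $\Ss_\beta$ have cofinality $\om$, and that there are $\om$-mice which are not weak.

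For $y$ OD from $x$, let $N^x_y$ be the least $\om$-mouse over $x$ over which $y$ is definable. Apart from trivial cases, $y\notin N_y^x$.

\begin{lem}\label{lem:enough}
If $N_y^x\in\OD_{\beta k}(x)$ for all $y\in\OD_{\beta k}(x)$, then $\OD_{\beta k}(x)$ is an $x$-mouse set.
\end{lem}
\begin{proof}
Let $M$ be the union of the $\mathcal J(N_y^x)$. Its reals are exactly $\OD_{\beta k}(x)$. A tree on $M$ is a tree on one of these $\om$-mice, so $M$ is iterable.
\end{proof}

\section{The generic mouse at the gap}\label{sec:generic}

\subsection{Suitable mice}

\begin{dfn}
A \emph{rung} is a premouse $C$ with a distinguished Woodin cardinal $\delta^C$ such that $C$, viewed over $C|\delta^C$, is $P(C|\delta^C)$.

An iterable $j$-sound $Y$-premouse $D$ is \emph{suitable} if:
\begin{enumerate}[label=--]
\item $D$ has $\om$ Woodin cardinals $\delta_0<\delta_1<\cdots$ above $Y$, with supremum $\lambda$, and $\rho_{j+1}^D<\lambda\leq\rho_j^D$,
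\item $D$ is not weak above any $\delta_k$, and
\item no proper descendant of $D$ is a rung.
\end{enumerate}
\end{dfn}

We recall a standard construction \cite{SILE,HOD}. Let $D$ be iterable with Woodin cardinals $\delta_0<\delta_1<\cdots$. Let $g$ be generic for a forcing of size $\leq\delta_k$, and let $Y\in(D|\delta_{k+1})[g]$ be a base. Run the fully backgrounded construction over $Y$ up to $\delta_{k+1}$, with critical points above $\delta_k$, and continue with the P-construction through all the ordinals of $D$. Call the result $\Con_k^D(Y)$. Then $D[g]$ is a generic extension of $\Con_k^D(Y)$ by a forcing of size $\delta_{k+1}$, and the two have the same fine structure above $\delta_{k+1}$. Trees on $\Con^D_k(Y)$ lift to trees on $D$ above $\delta_k$. So $\Con_k^D(Y)$ is weak if $D$ is weak above $\delta_k$.

If $D$ is suitable then so is $\Con^D_k(Y)$, since its proper descendants in the first window lift to proper stages of the construction, which are weak. The $\om$-mice over $Y$ in $\Con^D_k(Y)$ are then those of $\Lp(Y)$. So a suitable mouse defines $\Lp$ and $U$ in its small generic extensions.

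\begin{lem}
There is a suitable mouse over every base.
\end{lem}
\begin{proof}
If no descendant of an $\om$-mouse is a rung, then all its Q-structures are weak, and so it is weak by admissibility. Hence we can choose rungs $C_0,C_1,\ldots$, each a descendant of the previous one above its distinguished Woodin, taking a proper descendant whenever possible. By iterability, from some point on no step is proper and the degree is constant. The direct limit $D$ is then suitable over some base. Given $Y$, iterate $D$ to make $Y$ generic at the first Woodin, and form $\Con_0(Y)$.
\end{proof}

\subsection{Prikry iterates}

``Almost every'' (a.e.) refers to the Martin measure $\mu$ and its finite iterates.

\begin{fact}[{\cite[\S6]{HOD}}, \cite{Gaps}]
There is a function $F$, first order definable over $(\HC,U)$, with the following property. If $D$ is suitable over $Y$, then for a.e.\ degree $d$ there is a nondropping iterate $D'$ of $D$, by a tree below $\delta_0^D$, such that $F(Y,d)=D'|\delta_0^{D'}$ and every real $\leq_Td$ is generic over $D'$ for the extender algebra.
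\end{fact}

Let $G=\langle d_k\rangle_{k<\om}$ be generic over $V$ for the tree Prikry forcing with $\mu$. Put $Y_0=Y$, $Y_{k+1}=F(Y_k,d_k)$ and $\Pp_G(Y)=\bigcup_kY_k$. Let $\Hh_\gamma(Y)$ be the level of height $\gamma\geq\om_1$ of $L[\Pp_G(Y)]$. Statements about it with ordinal parameters are decided by a condition with empty stem. We say they are \emph{forced over $Y$}, or hold for a.e.\ $G$. Other stems reduce to this case on replacing $Y$ by $Y_k$. For a.e.\ $G$, a given suitable $Y$-mouse iterates to some $\Hh_\gamma(Y)$; the direct limit is wellfounded by absoluteness.

\begin{dfn}
Let $(\eta,m,p)$ be lexicographically least, where $p$ is a finite set of ordinals, such that for some base $Y$ it is forced that the $\rS_{m+1}$ theory of $Y\cup\{Y\}\cup p$ in $\Hh_\eta(Y)$ is not in $\Lp(Y)$. Write $\Hh(Y)=\Hh_\eta(Y)$. For any base $Y$, let $\Omega(Y)$ be the forced value of this theory. Call $Y$ \emph{good} if $\Omega(Y)\notin\Lp(Y)$.
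\end{dfn}

The triple exists because suitable mice project below $\lambda$. For the same reason $\Hh(Y)$ is an initial segment of an iterate of any suitable $Y$-mouse, so its hulls lying in $V$ are iterable. By minimality, $\rho_m^{\Hh(Y)}\geq\om_1$ and $p\cap\om_1=\emptyset$. If $Y$ is good then, again by minimality, the collapsed $\rS_{m+1}$ hull of $Y\cup p$ is sound, with the collapse of $p$ as its standard parameter. So this hull is $P(Y)$. We write $p$ for the collapse as well.

Let $\Dd_\gamma$ be the level of height $\gamma$ of $L(\HC,U)$.

\begin{lem}\label{lem:internal}
Fix $Y$ and a measure one tree. For a.e.\ $G$ there is $H$, generic over $\Hh(Y)$ for $\Coll(\om,{<}\om_1^V)$, whose symmetric reals are $\RR^V$, and such that the degrees $d'_k$ of $(Y_{k+1},H\rest\delta_k+1)$ form a Prikry generic sequence $G'$ through the given tree.

Consequently, for $(\gamma,j)\leq(\eta,m+1)$, the $\rS_j$ statements about $\Dd_\gamma$, and about the models $\Hh_\gamma(Y')$ built from $G'$ or its tails, are uniformly expressed by $\rS_j$ formulas over $\Hh_\gamma(Y)$, in the parameter $\om_1$.
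\end{lem}
\begin{proof}
Choose $H\rest\delta_k+1$ in $\Lp(d_k)$ so that it absorbs a real of degree $d_k$. Then $d_k\leq d'_k$. There are only countably many stems in $\Lp(d_k)$, so a.e.\ $d_{k+1}$ lies above cones of successors for all of them. Thus $G'$ stays in the given tree. By density the same holds eventually for every tree in $V$, so $G'$ is generic.

The sequence $G'$ and the structure $(\HC,U)$ are definable over $\Pp_G(Y)[H]$, and do not change under finite changes to $H$. So the second part follows from homogeneity and the definability of forcing, by induction on $j$.\footnote{If $\eta=\om_1$ then $m\geq1$, and one uses that these definitions are local. If $m=0$ then $p\neq\emptyset$, and $\om_1$ is computed from $p$.} The induction also shows that the projecta $\rho_j$, for $(\gamma,j)\leq(\eta,m)$, do not depend on $Y$ or $G$: a definable map from the least possible value onto $\gamma$ transfers to all the other models.
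\end{proof}

For an $\rS_{m+1}$ formula $\varphi$, let $\varphi^*(Y',s)$ be the $\rS_{m+1}$ formula saying that $\varphi(s)$ holds in the model $\Hh(Y')$ built from $G'$. Say that $Y$ \emph{contains} $Y'$ if $Y'\in Y\cup\{Y\}$, or if a code for $Y'$ is recursive in a real of $Y\cup\{Y\}$.

\begin{lem}\label{lem:good}
Suppose that $Y$ contains a good base $Z$.
\begin{enumerate}
\item\label{g1} $Y$ is good, and $P(Y)$ is suitable.
\item\label{g2} If $Y$ contains $Y'$, then $\varphi\in\Omega(Y')$ iff $P(Y)\models\varphi^*(Y',p)$. The stages of the statements $\varphi^*(Z,p)$, for $\varphi\in\Omega(Z)$, are cofinal in $P(Y)$.
\item\label{g3} Let $\pi:C\to P(Y)$ be $\rS_{m+1}$-elementary, with $\pi(\bar Y,\bar p)=(Y,p)$. Suppose that $\bar Y$ contains $Z$ and that $\pi$ fixes $Z$ and its elements. Then $C=P(\bar Y)$, with standard parameter $\bar p$.
\end{enumerate}
\end{lem}
\begin{proof}
The model $\Con_k^{\Hh(Y)}(Z)$ has the same symmetric collapse as $\Hh(Y)$, so it computes $\Omega(Z)$ through the formulas $\varphi^*$. The same is true of $\Con_k^C(Z)$, for any $\rS_{m+1}$ hull $C$ of $\Hh(Y)$ containing $p$, $Z$ and the elements of $Z$. By (\ref{eq:weak}), $\Con_k^C(Z)$ is not weak. So $C$ is not weak above any of its Woodins. Taking $C$ to be the hull of $Y\cup p$ gives part \ref{g1}.

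The equivalence in part \ref{g2} is Lemma \ref{lem:internal}. If the stages were bounded, then $\Omega(Z)$ would belong to the model $\Hh(Z)$ built from $G'$, and so to $\Lp(Z)$.

In part \ref{g3}, $C$ is generated by $\bar Y\cup\bar p$ and is not weak, while its proper segments projecting to $\bar Y$ are weak. So its core is $P(\bar Y)$, and its standard parameter is some $p'\leq\bar p$. By part \ref{g2} for $\bar Y$, the formulas $\varphi^*(Z,p')$ compute $\Omega(Z)$ in $C$. So the same holds of the image of $p'$ in $\Hh(Y)$. The minimality of $p$ gives $p'=\bar p$.
\end{proof}

In particular the reals of a cone are good. So $\Omega\notin\bD$ by Lemma \ref{lem:trace}.

\begin{lem}\label{lem:suitable}
Let $D$ be suitable over $Y$. Then $D$ has degree $m$ and iterates to $\Hh(Y)$, and $D|\delta_k$ is good for all large $k$.
\end{lem}
\begin{proof}
Let $D$, of degree $j$, iterate to $\Hh_\gamma(Y)$. We know $(\eta,m)\leq(\gamma,j)$. Some collapse extension $\Hh_\gamma(Y)[g]$ at $\delta_0$ is a premouse over a good real $a$, and its reals are those of $\Lp(a)$. If the inequality were strict, it would contain $\Omega(a)$. So $(\eta,m)=(\gamma,j)$.

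Take $k$ with $\rho^D_{m+1}<\delta_k$ and $p^D_{m+1}\cap\lambda\sub\delta_k$. Iterate above $\delta_k$, and let $p'$ be the image of $p^D_{m+1}\setminus\lambda$. The theory of $D|\delta_k\cup p'$ is not in $\Lp(D|\delta_k)$, so $p\leq p'$. If $p<p'$, a solidity witness for $p'$ would put the theory of $\om_1\cup p$ into the model. So $p'=p$, and $D|\delta_k$ is good.
\end{proof}

\subsection{Translations without real parameters}

Each element of $\Hh_\gamma(Y)$ is named by finitely many ordinals. So the relation ``$\varphi(s)$ is forced over $Y$'' is defined by a recursion on $\gamma$, on the degree, on the stage and on $\varphi$. Statements about proper segments of $\Pp_G(Y)$ are decided by $F(Y,d)$ for a.e.\ $d$. The clauses for connectives are trivial. An existential statement has \emph{delay} $0$ over $Y$ if one of its instances is forced over $Y$. It has delay $\leq k+1$ if it has delay $\leq k$ over $F(Y,d)$ for a.e.\ $d$. It is forced iff it has finite delay. The instances of an $\rS_{j+1}$ statement say that it is verified by a given stage. The bound $\rho_j$ on the stages is read off from the earlier part of the recursion: it is the least $\zeta\geq\om_1$ such that, for some $q$, each ordinal is forced over each base to lie in $\Hull_j(\zeta\cup q)$.

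By \emph{the forcing recursion} we mean this recursion, with its delays, up to and including the instances of $\rS_{m+1}$ statements over $\Hh_\eta$. Thus, iterating $F$ in the obvious way,
\begin{equation}\label{eq:Omega}
\varphi\in\Omega(Y)\iff\exists k\ \forall^{\mu^k}\vec d\ \ \exists\zeta\ \big[\text{``$\varphi$ is verified by stage $\zeta$'' is forced over }F(Y,\vec d\,)\big].
\end{equation}

Call a limit $\gamma>\alpha$ \emph{tall} if every prewellorder of $\RR$ in $\Ss_\gamma$ has length $<\gamma$. Once a prewellorder appears, all later levels up to its length are $\Sigma_1$-projectible, since none of them is admissible. So if $\Dd_\gamma$ is not $\Sigma_1$-projectible, then $\gamma$ is tall and $\Dd_\gamma=\Ss_\gamma$. And if $\beta$ is not tall, then $n=1$ and the levels below $\beta$ are exactly those coded by sets in $\bD$.

\begin{lem}\label{lem:recursion}
We have $\eta\leq\beta$.
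\begin{enumerate}
\item If $\beta$ is tall then $\eta=\beta$ and $m+1=n$. The relation ``$\varphi\in\Omega(Y)$'' is then $\rS_n$ over $\Ss_\beta$, uniformly in $p$.
\item If $\beta$ is not tall, code the ordinals $\leq\beta$ by a prewellorder in $\bD$. Then every proper initial segment of the forcing recursion is coded by a set in $\bD$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(\gamma,j)\leq(\eta,m)$. By Lemmas \ref{lem:internal} and \ref{lem:trace}, every set of reals that is $\bS_j$ over $\Dd_\gamma$ is in $\bD$. So $\eta\leq\beta$, and if $\beta$ is tall then $(\eta,m+1)\leq(\beta,n)$.

Let $\gamma$ be tall, and let $\theta\leq\gamma$ be the supremum of the lengths of its prewellorders. Then $\theta$ is closed under ordinal arithmetic, and all sets of reals of $\Ss_\gamma$ are in $\Ss_\theta$. So $\Ss_\theta$ is closed under the operation that computes all delays from the set of bases with delay $0$. This operation is $\Delta_1$ over $\Ss_\theta$, and belongs to $\Ss_\gamma$ if $\theta<\gamma$. Hence the recursion below $\theta$ is carried out in $\Ss_\theta$, and from $\theta$ on it keeps pace with the levels of $L(\RR)$. By induction on $j$, we get:
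\begin{quote}
$(\dagger)$ If $j=0$ or $\Ss_\gamma$ is not $\Sigma_j$-projectible, then ``this $\rS_{j+1}$ statement about $\Hh_\gamma$ has delay $0$'' is $\rS_{j+1}$ over $\Ss_\gamma$, in the parameters $\alpha$ and $\theta$.
\end{quote}
For the inductive step, note that the bounded $\rS_j$ theories belong to $\Ss_\gamma$. They give the sets of bases with delay $0$ for $\rS_j$ statements, and the operation above then gives the forcing relation for these statements.

Suppose $\beta$ is tall. If $(\eta,m+1)<(\beta,n)$, or if for some $j\leq m$ the $j$th projectum of $\Hh$ is below that of $\Ss_\beta$, then $\Omega$ is computed from a bounded theory of $\Ss_\beta$. So $\Omega\in\bD$, a contradiction. Thus $\Hh$ and $\Ss_\beta$ have the same stages. These have cofinality $\om$, so by countable completeness we may take $k=0$ in (\ref{eq:Omega}). Now part 1 follows from $(\dagger)$.

Suppose $\beta$ is not tall. A proper initial segment of the recursion is contained in the part up to some stage for $\rS_{j+1}$ over some $\Hh_\gamma$, where $j\geq1$ and $(\gamma,j)\leq(\eta,m)$. If $\Dd_\gamma$ is not $\Sigma_j$-projectible, then $\gamma<\beta$, and by $(\dagger)$ this part is definable over $\Ss_\gamma$. Otherwise, code the ordinals $<\gamma$ by a $\bS_j$ surjection of $\Dd_\gamma$. By Lemma \ref{lem:internal}, the trace at $x$ of the coded part is computed from a bounded theory of $\Hh(x)$; delays are found by substituting initial segments of $G'$. So the trace is in $\Lp(x)$, and Lemma \ref{lem:trace} applies. The Coding Lemma lets us change to any other prewellorder in $\bD$.
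\end{proof}

Call a relation on reals an \emph{$\Omega$-relation} if it has the form ``$\varphi\in\Omega(u)$''. By Lemmas \ref{lem:internal} and \ref{lem:good}, these relations are closed under $\wedge$, $\vee$, $\exists^\om$ and $\forall^\mu$, and hence under $\exists^\RR$.

\begin{lem}\label{lem:down}\leavevmode
\begin{enumerate}
\item Each $\Sigma_{n+1}$ relation on reals has the form $\exists v\,[A(u,v)\wedge\neg B(u,v)]$, with $\Omega$-relations $A,B$. The same holds for $\bS_{n+1}$ relations, with a real parameter.
\item If $t\sub\om$ is $\Sigma_n$ in $x$ and ordinals, then $t$ is $\rS_{m+1}$ over $\Hh(x)$ in parameters.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\beta$ is tall, so $\Ss_\beta=\Dd_\eta$. Part 2 is then immediate from Lemma \ref{lem:internal}. Each element of $\Ss_\beta$ is given by a real and a finite set $s$ of ordinals. As $\Hh(Y)$ is the direct limit of the $P(Y_k)$, there is a base over which $s$ is forced to be the value of an $\rS_{m+1}$ term in $p$. For part 1, let the given relation be $\exists X\,\neg\varphi(X,u)$, with $\varphi$ being $\Sigma_n$. Let $v$ code a real, a base and a term. Let $A$ say that the term is defined, and let $B$ say that $\varphi(X,u)$ holds of the resulting $X$.

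Suppose $\beta$ is not tall. For $S\in\bD$ and a.e.\ $d$, the set $S^d=\{w\in S\mid w\leq_Td\}$ is in $P(d)$. By soundness and Martin's pointed tree lemma, there are an $\rS_{m+1}$ term $\tau$ and a real $z$ which define $S^d$ in $P(d)$ from $p$ and the degree $d$, for a.e.\ $d$. (Take the value given by one fixed term at the branches of degree $d$ of a suitable pointed tree.) In general, let $\tau(d)$ be the union of the values found at the first stage where there are any. Call $(\tau,z)$ a \emph{name} if for a.e.\ $(d_0,d_1)$ both values are defined and $\tau(d_0)=\{w\in\tau(d_1)\mid w\leq_Td_0\}$. Being a name is an $\Omega$-relation. Each name determines a set $S$ with $\tau(d)=S^d$ for a.e.\ $d$, and $S\in\bD$ by Lemma \ref{lem:trace}. So the named sets are exactly those in $\bD$.

A projective statement about $S$ holds iff, for a.e.\ $(d_1,\ldots,d_r)$, it holds with its $i$th quantifier restricted to $d_i$. So it is an $\Omega$-relation of the name. An element $X$ of $\Ss_\beta$ is specified by a name for a code of a level, together with a real. A $\Sigma_1$ statement about $X$ says that some named set codes a longer level which verifies it. This is again an $\Omega$-relation, and part 1 follows.

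For part 2, let $S\in\bD$ code a level together with the ordinal parameters of $t$, with $S$ OD in $\Ss_\beta$. Then $t$ is given by an $\Omega$-relation in $x$ and any name for $S$. For a.e.\ $G$, there is such a name $\leq_Td'_0$, and a name $\leq_Td'_0$ is a name for $S$ iff its value at $d_1'$ is $S^{d_1'}$. By Fact \ref{fact:Martin}, $S^{d_1'}$ is definable over $(\HC,U)$ from $d'_1$ and a countable ordinal. Now apply Lemma \ref{lem:internal}.
\end{proof}

\begin{lem}\label{lem:up}
There are a $\Sigma_{n+1}$ class $\mathcal B$ and relations $\Omega_b$, uniformly $\Sigma_n$ in $b$, such that $\Omega=\Omega_b$ for some $b\in\mathcal B$. For each $b\in\mathcal B$, either $\Omega_b$ is empty, or it is defined like $\Omega$, with some $\eta'\leq\eta$ and $p'$ in place of $\eta$ and $p$.
\end{lem}
\begin{proof}
Each $b$ will include $\alpha$, which is $\Sigma_2$-definable. If $\beta$ is tall, let $b$ also list $\theta$ (if $\theta<\beta$), an auxiliary parameter as in \S\ref{sec:back}, and any $p'$. Then use Lemma \ref{lem:recursion}.

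Otherwise let $b$ list a prewellorder in $\bD$ and codes for $\eta'$ and $p'$. That a set codes an initial segment of the recursion is a projective property of it, the prewellorder and $U$. Define $\Omega_b$ by (\ref{eq:Omega}), requiring that one such set in $\bD$ supplies all the instances used. This is $\Sigma_1$. For $\eta'\leq\eta$ the requirement costs nothing. Indeed, if the stages have cofinality $\om$, a single stage suffices. Otherwise the initial segments have bounded Wadge rank in $\bD$, so their union is in $\bD$ by the Coding Lemma. For $\eta'>\eta$ we get nothing more, since no set in $\bD$ carries the recursion through $\rS_{m+1}$ over $\Hh_\eta$.
\end{proof}

\section{Ladder mice over good reals}\label{sec:ladder}

Fix a good real $x$. In this section all premice are over $x$. So for every rung $C$, the base $C|\delta^C$ is good, $\rho^C_{m+1}\leq\delta^C<\rho_m^C$, and Lemma \ref{lem:good} applies. Formulas interpreted in $C$ may mention $\delta^C$ and the parameter $p=p_{m+1}^C\setminus(\delta^C+1)$.

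\subsection{What a ladder computes}

Call $y$ \emph{$\Omega$-definable} from $x$ if there are $\xi<\om_1$ and $\Omega$-relations $A,B$ such that some $u$ satisfies
\[(u)_1\in\WO_\xi\ \wedge\ A(x,u)\ \wedge\ \neg B(x,u),\]
and every such \emph{witness} $u$ has $(u)_0=y$. By Lemma \ref{lem:down}, every $y\in\OD_{\beta,n+1}(x)$ is $\Omega$-definable. Fix such $y,\xi,A,B$ and a witness $u^*$.

We use the extender algebra with $\om$ generators \cite[\S7]{Outline}, whose conditions are infinitary \emph{formulas}. Its axioms come from total extenders $E$ with $\nu(E)$ a cardinal. Such an $E$ is \emph{bad} if $u^*$ violates an axiom induced by $E$. If $u$ is generic over a rung $C$ at $\delta^C$, then $C[u]=P((C|\delta^C,u))$, as weakness is unaffected by small forcing. So $A(x,u)$ and $B(x,u)$ are correctly expressed by $\rS_{m+1}$ formulas over $C[u]$.

\begin{dfn}
A formula $\varphi\in C|\delta^C$ is \emph{valid} in a rung $C$ if, for some stage $\zeta$, $\neg\varphi$ forces that $B(x,\dot u)$ is verified by stage $\zeta$. This includes the case $\neg\varphi=0$.

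Let $Q$ be a rung. Let $\Theta^Q$ be the set of formulas $\varphi$ for which there is a rung $C\pins Q|\delta^Q$ such that $\rho_\om^C$ is a cardinal of $Q$, $\varphi\in C|\rho_\om^C$, and $\varphi$ is valid in $C$. We call $Q$ a \emph{ladder} if every formula valid in $Q$ belongs to $\Theta^Q$.

A premouse $S$ \emph{overshoots} if $P(S|\delta)\pins S$ for some Woodin cardinal $\delta$ of $S$. An $\om$-mouse is \emph{ladder-small} if none of its descendants overshoots or is a ladder.
\end{dfn}

Validity is $\rS_{m+1}$. A real $u$ satisfies all the formulas valid in $C$ iff $u$ satisfies the axioms of $C$ and $\neg B(x,u)$. Also $\Theta^Q\in Q$, uniformly, because $Q$ can tell which segments of $Q|\delta^Q$ are weak above a given ordinal.

\begin{lem}\label{lem:alive}
Let $Q\ins S$, where $Q$ is a rung and $\delta=\delta^Q$ is Woodin in $S$. Suppose that $\Theta\in S$ is a set of formulas of $Q|\delta$ which contains all those valid in $Q$, and that $u^*\models\Theta$. Then $y\in S$.
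\end{lem}
\begin{proof}
Let $M=Q|\delta$, so $(M,\Theta)\models\mathrm{ZFC}$. Call $\varphi\in M$ \emph{alive} if $s\cup\{\varphi\}$ is satisfied by a real, for every $s\in M$ with $s\sub\Theta$. By absoluteness to collapse extensions, this is definable over $(M,\Theta)$. If $\varphi$ is alive and $\psi\in\Theta$ then $\varphi\wedge\psi$ is alive. If $\varphi\wedge\bigvee_i\psi_i$ is alive then, by replacement, so is some $\varphi\wedge\psi_i$. Since $M$ is countable, the usual model existence argument shows that each alive formula holds of a real satisfying all of $\Theta$.

The real $u^*$ is generic over $Q$. Let $\chi$ be a formula true of $u^*$ which forces $A(x,\dot u)$ and $(\dot u)_1\in\WO_\xi$. Every real satisfying $\Theta\cup\{\chi\}$ is a witness. So $y(i)=l$ iff $\chi\wedge\text{``}(\dot u)_0(i)=l\text{''}$ is alive.
\end{proof}

\begin{lem}\label{lem:ladder}
If $N$ is an $\om$-mouse and $y\notin N$, then $N$ is ladder-small.
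\end{lem}
\begin{proof}
Suppose a descendant $S$ overshoots at $\delta$. Iterate it to $S'$, making $u^*$ generic at the image $\delta'$ of $\delta$. The image of $P(S|\delta)$ is not weak above $\delta'$, so $Q=P(S'|\delta')\pins S'$. Apply Lemma \ref{lem:alive} to the set of formulas valid in $Q$. We get $y\in S'$, and so $y\in N$, a contradiction.

Thus no descendant overshoots. It follows that if a descendant is a rung, then so is each of its iterates below its Woodin reached without a drop in model.

Now suppose that a descendant $Q$ is a ladder. We will find such an iterate $Q'$ with $u^*\models\Theta^{Q'}$. Being a ladder is $\mathrm r\Pi_{m+1}$, so $Q'$ is a ladder, and Lemma \ref{lem:alive} again gives $y\in N$.

Call a rung $C$ \emph{violated} if $u^*$ fails some formula in $C|\rho_\om^C$ that is valid in $C$. A violated rung has a bad extender. A \emph{chain} in a rung $C_0$ is a sequence $C_0,\ldots,C_r$, with $r\geq0$, such that each $C_{s+1}\pins C_s|\delta^{C_s}$ is a violated rung whose projectum $\rho_\om$ is a cardinal of $C_s$. An extender is \emph{eligible} if it is a bad extender of the last member of some chain. Build an $m$-maximal tree on $Q$, with models $M_\zeta$, by always using the eligible extender $E_\zeta$ of least index. Stop when there is none. We verify the next two claims by induction along the tree.

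\begin{clm}\label{clm:drop}
Each $M_\zeta$ is a rung, and it is violated if $[0,\zeta]$ drops in model.
\end{clm}
Suppose an extender with critical point $\kappa$ is applied to a segment of $M_\zeta$, and let $C_0,\ldots,C_r$ be a chain for $E_\zeta$. Then $\kappa<\nu(E_\zeta)$, which is a cardinal of $C_r$. By the condition on projecta in a chain, the segment is either $M_\zeta$, or the last $C_s$ with $\rho_\om^{C_s}\leq\kappa$. In the second case the violated formula lies below $\kappa$. So it is fixed from then on along the branch, and remains valid.

\begin{clm}
The indices of the $E_\zeta$ increase.
\end{clm}
Let $\zeta<\zeta'$ and $\lambda=\lh(E_\zeta)$, a cardinal of $M_{\zeta'}$. Suppose that $E$ has index $<\lambda$ and is eligible in $M_{\zeta'}$, by a chain $C'_0,\ldots,C'_{r'}$. Let $C'_s$ be its last member of height $\geq\lambda$, and let $C_0,\ldots,C_r$ be a chain for $E_\zeta$. Then $C_r$ and $C'_s$ agree below $\lambda$. They have the same cardinals below $\lambda$, because $\nu(E_\zeta)$ is a cardinal of $C_r$. So $C_0,\ldots,C_r,C'_{s+1},\ldots,C'_{r'}$ is a chain in $M_\zeta$, and $E$ was eligible there. This contradicts the choice of $E_\zeta$.

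So the tree is normal and uses only bad extenders. The usual reflection argument for genericity iterations shows that it stops at a countable stage, with last model $Q'$. Then $Q'$ has no bad extender, so by Claim \ref{clm:drop} the branch to $Q'$ does not drop in model. There is also no chain in $Q'$ with $r=1$. This says that $u^*\models\Theta^{Q'}$.
\end{proof}

\subsection{$\Pi_n$-iterability}

\begin{lem}\label{lem:cond}
Let $C$ be a rung that is a descendant of a ladder-small $\om$-mouse, and let $\delta=\delta^C$. Then $\rho_{m+1}^C<\delta$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} If $C$ is $(m+1)$-sound and $\gamma<\rho^C_{m+1}$ is an infinite cardinal of $C$, then there is a rung $\bar C\pins C$ with $\rho_\om^{\bar C}=\gamma$ such that the same formulas of $C|\gamma$ are valid in $\bar C$ and in $C$.
\item\label{cb} $\Hull_{m+1}^C(\{\delta,p\})$ is cofinal in $\delta$.
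\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{ca} needs only iterability. By Lemma \ref{lem:good}(\ref{g3}), the collapse of $\Hull^C_{m+1}(\gamma\cup\{\delta,p\})$ is a rung. It belongs to $C$, so its projectum is $\gamma$. Let $\bar C$ be its core. The range of the core map contains the images of $p$ and of $\delta$, the latter because $\delta$ is the $r$th Woodin for some finite $r$. So $\bar C$ is a rung too, and $\bar C\pins C$ by condensation \cite{FS}.

By \ref{ca}, an iterable rung with $\rho_{m+1}=\delta$ is a ladder. So $\rho_{m+1}^C<\delta$.

For \ref{cb}, suppose that the hull has supremum $\bar\delta<\delta$ below $\delta$. It contains cofinally many stages by Lemma \ref{lem:good}(\ref{g2}), and $\delta$ is regular in $C$. So $\Hull^C_{m+1}(\bar\delta\cup\{\delta,p\})\cap\delta=\bar\delta$. This hull collapses to the rung $P(C|\bar\delta)$. Now $\bar\delta$ is a cardinal of $C$, and is not Woodin in $C$, since the Woodins below $\delta$ are in the hull. By comparison, $P(C|\bar\delta)$ is a segment of the Q-structure for $\bar\delta$ in $C$. So its projectum is $\bar\delta$, and it is a ladder, a contradiction.
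\end{proof}

For a good base $Y$ containing $x$ and a finite $\sigma\sub\Omega(x)$, let $T_\sigma^{P(Y)}$ be the set of $\rS_{m+1}$ statements, with parameters in $Y\cup\{Y,p\}$, that are verified in $P(Y)$ no later than $\bigwedge_{\varphi\in\sigma}\varphi^*(x,p)$. It is the value in $P(Y)$ of an $\rS_{m+1}$ term. These sets increase to $\Omega(Y)$. The relation ``$t=T^{P(Y)}_\sigma$'' is an $\Omega$-relation in the codes.

A \emph{pre-rung} is a premouse $C$ with a distinguished Woodin $\delta^C$ which, viewed over $C|\delta^C$, is sound, projects to its base, and is not weak. A putative normal tree is \emph{short} if at each limit stage its branch gives a Q-structure which is weak above the common part model.

\begin{dfn}\label{dfn:it}
A sound premouse $N$ projecting to $\om$ is \emph{$\Pi_n$-iterable} if every countable short tree $\Uu$ on $N$ satisfies the following, where $M=M(\Uu)$ if $\Uu$ has limit length.
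\begin{enumerate}
\item\label{i1} The models of $\Uu$ are wellfounded. If $\Uu$ has limit length and $Q$ is a weak Q-structure for $M$, then $Q\ins M^\Uu_b$ for some cofinal branch $b$.
\item\label{i2} Let a pre-rung $C$ be a segment of a model of $\Uu$, and let $\delta=\delta^C$. Then $\rho^C_{m+1}\leq\delta<\rho_m^C$, the subsets of $\delta$ in $C$ belong to $\Lp(C|\delta)$, and $C$ satisfies every statement in $\Omega(C|\delta)$. Also $C$ satisfies \ref{ca} and \ref{cb} of Lemma \ref{lem:cond}, with ``pre-rung'' for ``rung''.
\item\label{i3} Suppose $\Uu$ has limit length and $M$ has no weak Q-structure. Then for each finite $\sigma\sub\Omega(x)$ there is a cofinal branch $b$, with finitely many drops and final degree $m$, with the following property. If $j:C\to M^\Uu_b$ is the map from the last drop in model or degree, then $C$ is a pre-rung, $j(\delta^C)=\delta(\Uu)$, and $j(T_\sigma^C)=T_\sigma^{P(M)}$.
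\end{enumerate}
\end{dfn}

The $\Omega$-relations occur here only as hypotheses, and everything else is first order over $(\HC,U)$. So if $\Omega_b=\Omega$, then $\Pi_n$-iterability is $\Pi_n$ in $b$ and $x$.

The pre-rungs in clause \ref{i2} are in fact rungs. For $\Omega(C|\delta)$ contains its own stage comparisons, so it is an initial segment of the theory of $C$. If it were a proper one, it would belong to $C$, and so to $\Lp(C|\delta)$.

\begin{lem}\label{lem:compare}
Let $N$ be a ladder-small $\om$-mouse. Then $N$ is $\Pi_n$-iterable. If $N'$ is $\Pi_n$-iterable, then $N\ins N'$ or $N'\ins N$.
\end{lem}
\begin{proof}
Short trees on $N$ are by its strategy, so clause \ref{i1} holds. Clause \ref{i2} follows from Lemma \ref{lem:cond} and the absence of overshooting. For clause \ref{i3}, take the correct branch $b$. The rung $P(M)\ins M_b^\Uu$ projects below $\delta(\Uu)$, so it is all of $M_b^\Uu$, and $j$ is its core map. Now use Lemma \ref{lem:good}(\ref{g3}), as in the proof of Lemma \ref{lem:cond}.

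Compare $N$ with $N'$ by least disagreement, with padded trees $\Tt$ and $\Uu$. At a limit stage, let $M$ be the common part, of height $\delta$. Let $Q$ be the longest segment of the model on the $N$-side in which $\delta$ is Woodin. While $Q$ is weak above $\delta$, clause \ref{i1} continues $\Uu$. This cannot go on for $\om_1$ steps, by the measurability of $\om_1$ and the usual termination argument. So suppose that we reach a stage at which $Q$ is not weak. Then $Q=P(M)$. We show that the comparison ends at this stage, which suffices since $N$ and $N'$ are sound and project to $\om$.

Suppose first that $\Uu$ is eventually padded. Then $\Tt$ is not, so $Q$ is its last model. Let $Q'$ be the longest segment of the last model of $\Uu$ in which $\delta$ is Woodin. By clause \ref{i2}, either $Q'=Q$ or $Q'$ is weak above $\delta$. In the second case $Q'\pins Q$, so $Q'$ is the whole model. Either way the comparison has ended.

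Now suppose that $\Uu$ is not eventually padded. Remove its padding, and write $E_\zeta$ for its extenders. Let $\sigma_0\sub\sigma_1\sub\cdots$ exhaust $\Omega(x)$. Take $b_l$ and $j_l:C_l\to M^\Uu_{b_l}$ as in clause \ref{i3} for $\sigma_l$, and put $\rho_l=\rho_{m+1}^{C_l}\leq\crit(j_l)$.

\begin{clm}
$\sup_l\rho_l<\delta$.
\end{clm}
Suppose not. Let $\varphi$ be valid in $Q$, and take a cardinal $\gamma$ of $M$ with $\varphi\in M|\gamma$. Choose $l$ such that $\gamma<\rho_l$ and $T^Q_{\sigma_l}$ records that $\varphi$ is valid. Then $\varphi$ is valid in $C_l$. By clause \ref{i2} it is valid in a rung $\bar C\pins C_l|\rho_l=M|\rho_l$ with projectum $\gamma$. So $Q$ is a ladder, a contradiction.

Let $\zeta^*$ be least with $\nu(E_{\zeta^*})>\sup_l\rho_l$. If $C_l$ is a segment of $M^\Uu_\zeta$, then $\nu(E_{\zeta'})\leq\rho_l$ for all $\zeta'<\zeta$. So each $b_l$ has its last drop immediately after a node $\leq\zeta^*$. For $\gamma\in[\nu(E_{\zeta^*}),\delta)$, let $\zeta(\gamma)$ be least with $\gamma<\nu(E_{\zeta(\gamma)})$.

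\begin{clm}\label{clm:pin}
If $\gamma\in\rg(j_l)$, then $\zeta(\gamma)\in b_l$, and the next critical point along $b_l$ exceeds $\gamma$.
\end{clm}
Let $E$ be the first extender used on $b_l$ whose index in $\Uu$ is $\geq\zeta(\gamma)$. It is used in $j_l$, and $\gamma<\nu(E)$. Since $\rg(j_l)$ misses $[\crit(E),\nu(E))$, we get $\gamma<\crit(E)$. By normality, $E$ is applied at $\zeta(\gamma)$.

Each $\gamma\in\Hull_{m+1}^Q(\{\delta,p\})\cap\delta$ is definable from $T^Q_{\sigma_l}$ for large $l$, and so lies in $\rg(j_l)$ for all large $l$. These $\gamma$ are cofinal in $\delta$ by Lemma \ref{lem:cond}. So by Claim \ref{clm:pin}, the $b_l$ converge to a cofinal branch $c$. Its last drop is that of $b_l$ for all large $l$, say to $C$. The ordinal $\delta^C$ does not depend on $l$, being determined by the number of Woodins in $M$. Let $j:C\to M_c^\Uu$ be the branch map.

By \ref{cb} for $C$, each $a\in C|\delta^C$ lies below a point of $\Hull^C_{m+1}(\{\delta^C,p\})$. The image of that point under $j_l$ is eventually constant. So Claim \ref{clm:pin} gives $j(a)=j_l(a)$ for all large $l$. As $j$ is continuous at $\delta^C$, it follows that $j(\delta^C)=\delta$ and $j(T^C_\sigma)=T^Q_\sigma$ for every $\sigma$. Now $M^\Uu_c$ is generated by $M\cup\{\delta,j(p)\}$. Since $j$ is cofinal in the stages, the $\rS_{m+1}$ theory of $M^\Uu_c$ is $\bigcup_\sigma j(T_\sigma^C)=\Omega(M)$. So $M_c^\Uu=Q$, and the comparison has ended.
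\end{proof}

Lemmas \ref{lem:ladder} and \ref{lem:compare} give the following.

\begin{tm}\label{tm:good}
Let $x$ be good, and let $y$ be $\Omega$-definable from $x$. Then $N^x_y$ is the unique $\Pi_n$-iterable $x$-premouse $N$ such that $y\in\mathcal J(N)\setminus N$.
\end{tm}

\section{The mouse set theorem for $\OD_{\beta,n+1}$}\label{sec:main}

Let $x$ be $\beta$-projecting. If $\OD_{\beta,n+1}(x)=\OD^{<\alpha}(x)$, then we are done by Fact \ref{fact:Woodin}. So fix $y_0\in\OD_{\beta,n+1}(x)\setminus\OD^{<\alpha}(x)$, defined from $x$ and $\xi_0<\om_1$. Call a relation \emph{simple} if it is $\Sigma_{n+1}$ in $x$ and $\xi_0$.

\begin{lem}\label{lem:forall}
If $\varphi$ is $\Sigma_n$, then the relation $\forall l<\om\ \varphi(l,a)$ is simple.
\end{lem}
\begin{proof}
Let $y_0$ be the unique $u$ such that $\exists X\,\neg\psi(X,u)$, where $\psi$ is $\Sigma_n$ in $x,\xi_0$. Let $f$ be the canonical total map from finite sets of ordinals and reals onto $\Ss_\beta$. The statement $\psi(f(q,w),u)$ is true whenever $u\neq y_0$.

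Choose $q$ such that $\neg\psi(f(q,w),y_0)$ for some $w$. As $w$ and $u\neq y_0$ vary, the stages of the statements $\psi(f(q,w),u)$ are cofinal. For if $\zeta$ were a bound, then $y_0$ would be the unique $u$ such that some $\psi(f(q,w),u)$ is not verified by stage $\zeta$. This would put $y_0$ in $\OD^{<\beta}(x)$, since a bounded theory is the theory of a lower level.

So $\forall l\,\varphi(l,a)$ holds iff there are $q$ and reals $w_l$ and $u_l\neq y_0$, for $l<\om$, such that for no $l$ is $\psi(f(q,w_l),u_l)$ verified strictly before $\varphi(l,a)$. The last condition is $\Pi_n$ in the auxiliary parameter. Both that parameter and $y_0$ can be introduced by $\Sigma_{n+1}$ conditions.
\end{proof}

\begin{lem}\label{lem:cert}
There is a nonempty simple class of triples $(b,Y,D)$ in each of which $\Omega_b=\Omega$, $Y$ is good, $x\in Y$, and $D=P(Y)$ is suitable.
\end{lem}
\begin{proof}
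Require the following:
\begin{enumerate}[label=--]
\item $b\in\mathcal B$, and $x\in Y$;
\item $D$ is an $(m+1)$-sound $Y$-premouse with $\rho_{m+1}^D=Y$, and it has $\om$ Woodins, all below its standard parameter;
\item the $\rS_{m+1}$ theory of $D$ is $\Omega_b(Y)$, and is not in $\Lp(Y)$;
\item for some $Z\in Y$ and some $t\notin\Lp(Z)$, we have $t=\Omega_b(Z)$.
\end{enumerate}
In each equation, one inclusion is $\Pi_n$ and the other is simple by Lemma \ref{lem:forall}. The class is nonempty by Lemmas \ref{lem:good} and \ref{lem:up}.

Given a member, let $\Omega_b$ be defined from $\eta'\leq\eta$ and $p'$. By minimality, $\eta'=\eta$ and $p\leq p'$. Also $D$ is the hull of $Y\cup p'$ in $\Hh(Y)$. So solidity gives $p'=p$, as in Lemma \ref{lem:suitable}. Thus $\Omega_b=\Omega$ and $Z$ is good, and Lemma \ref{lem:good} gives the rest.
\end{proof}

The next lemma is the only place where we use that $x$ is $\beta$-projecting.

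\begin{lem}\label{lem:R}
Every suitable $x$-mouse has core $P(x)$, and the theory of $P(x)$ is a good real.
\end{lem}
\begin{proof}
By Lemma \ref{lem:down}(2), $\rho_{m+1}^{\Hh(x)}=\om$. By Lemma \ref{lem:suitable}, every suitable $x$-mouse then projects to $\om$. Its reals are those of $\Lp(x)$, so its core is $P(x)$.

For a.e.\ $d$, the base $Y=F(x,d)$ is good and $D^*=P(Y)$ is suitable. This follows from Lemma \ref{lem:good}, since a collapse of $Y$ contains a good real. View $D^*$ as an $x$-mouse. It is a hull of $\Hh(x)$, so it is suitable over $x$. By the first paragraph there is a parameter $r$ whose $\rS_{m+1}$ theory in $\Con_0^{D^*}(x)$ is not in $\Lp(x)$. Let $D$ be the collapse of $\Hull_{m+1}^{D^*}(\{Y,r,p\})$, and let $\bar Y$ be the collapse of $Y$.

We claim that $D$ is suitable. It embeds into $D^*$, so we need only check that it is not weak above its Woodins. By (\ref{eq:weak}) and the choice of $r$, $\Con_0^D(x)$ is not weak. So $D$ is not weak above $\delta_0^D$, and by (\ref{eq:weak}) its theory over $\bar Y$ is not in $\Lp(\bar Y)$. For each $k$, $\Con_k^{D^*}(Y)$ computes the theory of $D^*$ over $Y$ through the formulas $\varphi^*$. By elementarity, $\Con_k^D(\bar Y)$ computes the theory of $D$ over $\bar Y$. So $\Con_k^D(\bar Y)$ is not weak, and $D$ is not weak above $\delta_k^D$.

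By Lemma \ref{lem:suitable}, some $D|\delta_k^D$ is good. The theory of $D$ is $\rS_{m+1}$ over $D^*$ in parameters, so it is definable over the core $P(x)$. Thus the theory of $P(x)$ computes a code for a good base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main} for $k=n+1$]
Let $x'$ be the theory of $P(x)$. For each $(b,Y,D)$ as in Lemma \ref{lem:cert}, $P(x)$ is the core of $\Con_0^D(x)$. So $\{x'\}$ is simple.

Let $y\in\OD_{\beta,n+1}(x)$. By Lemma \ref{lem:R}, $x'$ is good, and by Lemma \ref{lem:down}, $y$ is $\Omega$-definable from $x'$. Theorem \ref{tm:good} defines $N^{x'}_y$ by a $\Pi_n$ condition on $x'$, $y$ and any $b$ as in Lemma \ref{lem:cert}. So $N_y^{x'}\in\OD_{\beta,n+1}(x)$. The $\om$-mice over $x'$ are rearrangements of the $\om$-mice over $x$ which properly extend $P(x)$. Hence $N^x_y\in\OD_{\beta,n+1}(x)$, and Lemma \ref{lem:enough} applies.
\end{proof}

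\section{The mouse set theorem for the other $\OD_{\beta k}$}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{tm:main} for $k\leq n$]
We show that $\OD_{\beta n}(x)=\OD^{<\beta}(x)$; then Facts \ref{fact:Martin} and \ref{fact:Woodin} apply. For $n=1$ this is clear. For $n>1$, take a $\Sigma_{n-1}$ Skolem hull of $\RR$ and a witness to the definition of $y$. As $\Ss_\beta$ is not $\Sigma_{n-1}$-projectible, the hull collapses to a lower level. The same formula defines $y$ there.
\end{proof}

For $k>n+1$ we use a Woodin cardinal in place of a ladder, as in the projective hierarchy. Real parameters are removed by the next lemma. In it, $\sigma$ ranges over countable Turing ideals.

\begin{lem}\label{lem:link}
Let $k\geq n$, and let $\{y\}$ be $\Sigma_{k+1}$ in $x$ and ordinals. Then there are a real $z$ and a function $G$ such that $y$ is OD from $x$ in $L(\sigma)$, whenever $z\in\sigma$ and $\sigma$ is closed under $G$. If $k-n$ is even, $G$ is a partial $\bS_k$ function. If $k-n$ is odd, $G$ is a total $\bD_k$ function.
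\end{lem}
\begin{proof}
Let $k-n$ be even. Using $\bS_k$-uniformization, choose $G$ so that closure under $G$ makes $h[\sigma]$ a $\Sigma_k$-elementary substructure of $\Ss_\beta$ with reals $\sigma$. This substructure collapses to a level of $L(\sigma)$. If $z$ codes $x$, $y$, the ordinal parameters and a witness, then the given formula defines $y$ over that level.

Let $k-n$ be odd. In this paragraph, $x$ and ordinals are allowed as parameters. We claim that each $\Sigma_{k+1}$ set is the projection of a set
\[S=\{u\in C\mid\forall v\ (u,v)\in A\},\]
where $C$ is $\Pi_{k-1}$, and $A$ is $\Sigma_{k-1}$ and has a $\Sigma_{k-1}$ norm. Let $k=n+1$. Using $h$, the set has the form $\exists u\forall v\,(\Sigma_n\vee\Pi_n)$. Add to $u$ a sequence $\langle c_l\rangle$ of $\Sigma_n$ statements about reals, and let $C$ say that no stage verifies all of them. Replace the $\Pi_n$ statement $\neg\varphi$ by ``for all $l$, $c_l$ is verified strictly before $\varphi$''. Stages give the norm. For larger $k$ the form comes directly from $h$, and the norm from the proofs of the periodicity theorems.

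So take such an $S$ which is nonempty and all of whose elements have first coordinate $y$. For $u,u'\in C$, write $u\prec u'$ if player I, playing $v'$ against II's $v$, has a strategy to ensure $(u',v')\not\leq^*(u,v)$. As in the first periodicity theorem, $S$ is closed downward under $\prec$, and $\prec$ is wellfounded on $S$. Let $u_0\in S$ be $\prec$-minimal.

For $u'\in C\setminus S$, player I can ensure $(u_0,v)<^*(u',v')$. This payoff and its complement are both $\bS_{k-1}$. So by the third periodicity theorem \cite{Mosch}, a total $\bD_k$ function of $u'$ gives a winning strategy for I whenever there is one. Let $G$ combine this function with the function from the even case for $k-1$, extended by $0$. Let $z$ code $u_0$ and the parameters. Then $L(\sigma)$ correctly evaluates $C$, and whether a strategy in $\sigma$ witnesses $u\prec u'$. Consider those $u'\in C\cap\sigma$ for which no $u\prec u'$ is witnessed in $\sigma$. They include $u_0$, and they all lie in $S$. So $y$ is their common first coordinate.
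\end{proof}

Fix $x$ and $y$. Say that an $\om$-mouse over a real \emph{sees} $y$ if it has a segment $K$, a stack of $\om$-mice, such that $y$ is OD from $x$ in $L(\RR\cap K)$, and it has an extender indexed above $K$. A \emph{top} of $N$ is a descendant $Q$ with a Woodin $\delta$ such that $Q$ is an $\om$-mouse over $Q|\delta$ and has an extender above $\delta$.

\begin{lem}\label{lem:top}
Let $(Q,\delta)$ be a top of $N^x_y$, and let $z$ be a real. Then there are an iteration $i:Q\to Q'$, a generic $g\sub\Coll(\om,i(\delta))$ and a real $x'\geq_Tz$, such that $Q'[g]$ is an $\om$-mouse over $x'$ which does not see $y$.
\end{lem}
\begin{proof}
Iterate to make $z$ generic, and choose $g$ to absorb it. Suppose that $Q'[g]$ sees $y$ by way of $K$. Then it contains $K^\#$, so $y$ is definable in it from $x$, ordinals and $\RR\cap K$. This set of reals is not affected by finite changes to $g$. By homogeneity $y\in Q'$, and so $y\in N^x_y$, a contradiction.
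\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main} for $k>n+1$]
For $k-n$ odd, consider the following statement.
\begin{quote}
$(*)_k$ For each total $\bD_k$ function $f$, the map $x\mapsto N^x_{f(x)}$ is $\bD_k$ on a cone.
\end{quote}
Lemma \ref{lem:down} and Theorem \ref{tm:good} give $(*)_{n+1}$. Assuming $(*)_k$, we prove the theorem at $k+1$ and $k+2$, and we prove $(*)_{k+2}$. Call a premouse \emph{small} if it has a normal strategy in $\bD_k$.

\begin{clm}\label{clm:smalldef}
Smallness is $\Sigma_{k+1}$, without parameters.
\end{clm}
Let $D_0,D_1\sub\RR^3$ be disjoint and $\Sigma_{k-1}$ in a parameter $a$. Let $B_0$ be the set of $u$ such that player I can force $(u,v_0,v_1)\in D_0$. Define $B_1$ likewise from player II and $D_1$. These sets are disjoint, and by determinacy they are $\Pi_k$ in $a$. Every complementary pair of $\bP_k$ sets arises in this way. To see this, write the pair as $\forall v_1\,A_0(u,v_1)$ and $\forall v_0\,A_1(u,v_0)$, and reduce $A_0,A_1$. That $D_0,D_1$ are disjoint, that $B_0\cup B_1=\RR$, and that $B_0$ lists the branches of a winning strategy, are all $\Pi_k$ conditions on $a$.

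\begin{clm}\label{clm:small}
If $\{y\}$ is $\Sigma_{k+1}$ in $x$ and ordinals, then $N_y^x$ is small.
\end{clm}
Take $G$ from Lemma \ref{lem:link}. Apply $(*)_k$ $\om$ times, each time to a function listing the $G$-images of the reals obtained so far. Then apply it to the sharp of the result. This gives a real $z$ and a $\bD_k$ function $D$ such that, for $x'\geq_Tz$, $D(x')$ is an $\om$-mouse over $x'$ that sees $y$.

Let $\Tt$ be a tree on $N_y^x$ of limit length, by its strategy. By Lemma \ref{lem:top}, the Q-structure of the correct branch either has no extender above $\delta(\Tt)$, or embeds into some $Q'$ with $Q'[g]\ins D(x')$ for some $g$ and $x'\geq_Tz$. Any Q-structure with this property is iterable above $\delta(\Tt)$, so the property characterizes the correct branch. It is $\bS_k$, so the strategy is $\bD_k$.

An $\om$-mouse over $x$ is determined by its height. So Claims \ref{clm:smalldef} and \ref{clm:small} and Lemma \ref{lem:enough} give the theorem at $k+1$.

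Now let $\{y\}$ be $\Sigma_{k+2}$ in $x$ and ordinals. Take $z$ and a partial $\bS_{k+1}$ function $G$ from Lemma \ref{lem:link}, with $G$ defined from $z$ and ordinals. For $x'\geq_Tz$, let $K$ be the stack of small $\om$-mice over $x'$. By the two claims, $\RR\cap K$ is closed under $G$. An $\om$-mouse over $x'$ with no extender above $K$ is small, since $\bD_k$ is closed under countable joins. So every $\om$-mouse over $x'$ that is not small sees $y$. By Lemma \ref{lem:top} and pulling back strategies, every top of $N^x_y$ is small above its Woodin.

Consider clause \ref{i1} of Definition \ref{dfn:it}, with ``small'' in place of ``weak'' throughout. By Claim \ref{clm:smalldef}, applied to joins, this is a $\Pi_{k+1}$ condition. It holds of $N^x_y$. Any sound $N'$ projecting to $\om$ which satisfies it can be compared with $N^x_y$, since all the Q-structures that $N^x_y$ supplies are small. So $N_y^x$ is the unique such premouse with $y\in\mathcal J(N')\setminus N'$. This gives $(*)_{k+2}$ and, by Lemma \ref{lem:enough}, the theorem at $k+2$.
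\end{proof}

\end{document}
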